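\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assume}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\nP}[1]{\|#1\|_{F,\Pi}}
\allowdisplaybreaks

\begin{document}

\title{Noisy Matrix Completion under General Sampling Distribution:
A Sharp Oracle Inequality without Logarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For noisy matrix completion under an arbitrary unknown sampling distribution,
Mai and Alquier~\cite{MA} proved an oracle inequality with leading constant $3$
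and a remainder that exceeds the known lower bound by a logarithmic factor.
We construct a pseudo-Bayesian estimator whose oracle inequality has leading
constant $1$ and remainder of order $[(m+p)\rank(M)+\log(2/\varepsilon)]/n$.
The oracle $M$ ranges over all $m\times p$ matrices, the sample size is
arbitrary, and the noise only needs a bounded conditional variance. A matching
lower bound determines the minimax rate up to a universal constant. We also show
that an ordinary Gibbs posterior, taken at low temperature, attains the rate
without logarithm. The main inequality extends to trace regression with
arbitrary design, which includes distribution-free linear regression.
\end{abstract}

\section{Introduction}

A recommender system has to predict a large table of ratings from a few noisy
entries. This becomes possible when the table is close to a matrix of small rank.
The observed entries are typically spread very unevenly, according to a law that
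the statistician does not know. It is therefore desirable to have guarantees that
do not involve this law at all.

We use the setting and notation of~\cite{MA}. The data are i.i.d.\ pairs
$(X_1,Y_1),\dots,(X_n,Y_n)$, distributed as $(X,Y)$, with
\begin{equation}\label{model}
Y_i=M^0_{X_i}+\mathcal E_i,\qquad \E(\mathcal E_i\mid X_i)=0 .
\end{equation}
Here $M^0$ is an unknown $m\times p$ matrix, and $X$ has an arbitrary law $\Pi$ on
$\{1,\dots,m\}\times\{1,\dots,p\}$. Put $K=\min(m,p)$,
$\|A\|_\infty=\max_{ij}|A_{ij}|$, and
\[
\nP{A}^2=\sum_{ij}\Pi_{ij}A_{ij}^2,\qquad
r(M)=\frac1n\sum_{i=1}^n(Y_i-M_{X_i})^2,\qquad R(M)=\E(Y-M_X)^2 .
\]
The excess risk of $M$ is then $R(M)-R(M^0)=\nP{M-M^0}^2$.

For matrices of rank $k$, Koltchinskii, Lounici and Tsybakov~\cite{KLT} proved a
lower bound of order $(m+p)k/n$. They also gave an oracle inequality with leading
constant $1$, which requires $\Pi$ to be known and contains a factor $\log(m+p)$.
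Nuclear-norm estimators were analysed for unknown, sufficiently regular $\Pi$
in~\cite{Klopp14,NW}, again with a logarithm. Klopp~\cite{Klopp15} removed the
logarithm in a Bernoulli sampling model, and Liu and Weng~\cite{LW} removed it in
model~\eqref{model}. Both works need a lower bound on the probability of every
entry. In~\cite{LW} the rank of $M^0$ is bounded, and there are further conditions
on $n$ and on the marginals of $\Pi$.

The Bayesian approach needs no condition on $\Pi$. Assume that
$\|M^0\|_\infty\le L$, that the noise is sub-exponential and that
$n\ge\max(m,p)$. Theorem~1 of~\cite{MA} states that a Gibbs posterior mean
satisfies, with probability $1-\varepsilon$,
\begin{equation}\label{old}
\nP{\widehat M-M^0}^2\le\inf_{M\in\mathcal M(L)}\Big\{3\nP{M-M^0}^2
+c\,\frac{(m+p)\rank(M)\log K+\log(2/\varepsilon)}{n}\Big\},
\end{equation}
where $c$ depends on $L$, the noise and the prior, and $\mathcal M(L)$ is a subset of
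$\{\|M\|_\infty\le L\}$ defined by bounds on the factors of $M$. Whether the
logarithm is needed is left open there. Rates with a logarithm were later obtained
for tempered posteriors and their variational approximations~\cite{AR}.
Mai~\cite{Mai} lowered the leading constant to $1+\delta<2$, with $\log(mp)$ in place
of $\log K$. He listed two open problems for Bayesian matrix completion: to reach
the constant $1$, and to remove the logarithm. For arbitrary unknown $\Pi$, we know
of no earlier estimator, Bayesian or not, that does either at the rate $1/n$.

In Section~\ref{sec:main} we give an estimator that does both, under weaker
assumptions than~\eqref{old}. We also remove the logarithm for an estimator of the
same form as in~\cite{MA}. Section~\ref{sec:opt} contains the matching lower bound
and the extension to trace regression. All proofs are in the appendix.

\section{Main Results}\label{sec:main}

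The main theorem rests on two assumptions.

\begin{assume}\label{A1}
$\|M^0\|_\infty\le L$ for a known $L>0$.
\end{assume}

\begin{assume}\label{A2}
$\E(\mathcal E_i^2\mid X_i)\le\sigma^2$ for a known $\sigma\ge0$.
\end{assume}

They imply $\E(Y^2\mid X)\le B^2:=L^2+\sigma^2$, which is all that we shall use.
We describe the estimator for $B=1$. In general, one divides the $Y_i$ by $B$ and
multiplies the output by $B$. Let $\eta=1/200$, $\ell(t)=(|t|-1)_+$, and
\[
\varphi(t)=\begin{cases}t,&|t|\le1,\\ \frac12\operatorname{sign}(t)(3-|t|)_+,&|t|>1,\end{cases}
\qquad \omega(t)=\frac{\min\{\ell(t)^2,1\}}4,\qquad \chi(t)=\frac{t^2}{1+t^2}.
\]
We replace the difference of losses $(s-y)^2-(t-y)^2=s^2-t^2-2y(s-t)$ by the bounded
antisymmetric function
\[
w_y(s,t)=\varphi(s)^2-\varphi(t)^2+\omega(s)-\omega(t)
-\frac{2y\,(\varphi(s)-\varphi(t))}{1+\eta^2y^2\chi(s-t)} .
\]
Given a distribution $\rho$ on matrices, the role of the empirical risk is played by
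\[
r_\rho(M)=\frac1n\sum_{i=1}^n\int\Big[w_{Y_i}(M_{X_i},M'_{X_i})
-\tfrac12\big(\varphi(M_{X_i})-\varphi(M'_{X_i})\big)^2\Big]\rho(dM').
\]

Next we define the prior. Let $[M]$ be the matrix $M$ with its entries clipped to
$[-100,100]$. Partition $[-100,100]^{m\times p}$ into $(200n)^{mp}$ cubes of side
$1/n$. For each cube, choose a matrix of smallest rank among those for which $[M]$
lies in the cube, and let $\mathcal D$ be the set of chosen matrices. For
$\lambda>0$ and $M\in\mathcal D$, put
\[
\pi(M)\propto e^{-\lambda\pen(M)},\qquad \pen(M)=\frac{2a(m+p)\rank(M)}{n},
\]
where $a$ is the universal constant of inequality~\eqref{unif} below. This prior does
not depend on the data. The pseudo-posterior $\hat\rho$ and the estimator are
defined by
\begin{equation}\label{est}
\hat\rho(M)\propto e^{-\lambda r_{\hat\rho}(M)}\,\pi(M),\qquad
\widehat M=\int\varphi(M)\,\hat\rho(dM),
\end{equation}
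where $\varphi$ acts entrywise. The first equation has exactly one solution
(Lemma~\ref{lem:fix}).

\begin{theorem}\label{MAIN}
There is a universal constant $C$ with the following property. Let
Assumptions~\ref{A1} and~\ref{A2} hold, and take $\lambda\ge nmp\log(200n)$. For every
$\Pi$, every $n\ge1$ and every $\varepsilon\in(0,1)$, with probability at least
$1-\varepsilon$,
\[
\nP{\widehat M-M^0}^2\le\inf_{M\in\R^{m\times p}}\Big\{\nP{M-M^0}^2
+C(L^2+\sigma^2)\frac{(m+p)\rank(M)+\log(2/\varepsilon)}{n}\Big\}.
\]
\end{theorem}

\begin{remark}
Compared with~\eqref{old}, the constant $3$ becomes $1$ and the factor $\log K$
disappears. So do the restriction on the oracle, the condition on $n$, and all moment
conditions beyond the second. The estimator uses neither $\Pi$, nor the rank, nor
$\varepsilon$.
\end{remark}

The logarithm in~\eqref{old} is the price of the prior mass of a small ball. We avoid
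it by counting dimensions. An exponential of the empirical process is expanded in
homogeneous polynomials of the factors $U,V$ of $M=UV^T$. The terms of a given degree
span a space whose dimension is bounded regardless of $\Pi$ and $n$, and the
generating series of these dimensions replaces the prior mass
(Lemma~\ref{lem:dim}). Counts of this kind were used for zero patterns by R\'onyai,
Babai and Ganapathy~\cite{RBG}, for packing bounds by Alon~\cite{Alon}, and for
random subspaces by Harrow~\cite{Harrow}. See also~\cite{ZK1,ZK2} on covering and
sketching polynomial images.

The other ingredients also have precedents. The quadratic correction in $r_\rho$
comes from $Q$-aggregation~\cite{DRZ,LR}. Bounded pairwise comparisons appear in the
work of Audibert and Catoni~\cite{AC} and in $\rho$-estimation~\cite{BBS}.
Symmetrization with a negative quadratic term is from~\cite{LRS}, and
Lemma~\ref{lem:con} is a multiplicative variant of the vector contraction
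inequality~\cite{Maurer}.

The removal of the logarithm does not depend on the modified risk $r_\rho$. To show
this, we return to the noise condition of~\cite{MA}.

\begin{assume}\label{A3}
The noise is independent of the design, and $\E|\mathcal E_i|^j\le\sigma^2j!\,\xi^{j-2}$
for all $j\ge3$, for a known $\xi>0$.
\end{assume}

Draw $k$ uniformly in $\{1,\dots,K\}$, then $U$ uniformly in $[-2,2]^{m\times k}$ and $V$
uniformly in $[-2L,2L]^{p\times k}$. Let $\pi_0$ be the law of $(k,U,V)$ conditioned on
$\|UV^T\|_\infty\le2L$. With $M=UV^T$, define the Gibbs posterior and its mean by
\[
d\tilde\rho\propto e^{-\lambda r(M)}\,\tau^k\,d\pi_0,\qquad \widetilde M=\int M\,d\tilde\rho .
\]

\begin{theorem}\label{GIBBS}
Let Assumptions~\ref{A1}, \ref{A2} and~\ref{A3} hold, and let $\delta\in(0,1]$. Put
$\mathcal C=800L^2+64\sigma^2+24L\xi$ and $\gamma=\delta/(6\mathcal C)$. Take
$\lambda\ge\gamma n\log(6Kn)$ and $\tau=\exp\{-2\lambda(m+p)/(\gamma n)\}$. For every
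$\Pi$, $n\ge1$ and $\varepsilon\in(0,1)$, with probability at least $1-\varepsilon$,
\[
\nP{\widetilde M-M^0}^2\le\inf_{\|M\|_\infty\le L}\Big\{(1+\delta)\nP{M-M^0}^2
+\mathcal C\,\frac{108(m+p)(\rank(M)\vee1)+18\log(2/\varepsilon)}{\delta n}\Big\}.
\]
\end{theorem}

\begin{remark}
Both theorems use a lower temperature than the choice $\lambda\asymp n$ of~\cite{MA}.
In Theorem~\ref{GIBBS} the ratio is logarithmic. Our deviation bounds hold uniformly
over all matrices of a given rank, so a low temperature causes no overfitting.
\end{remark}

\section{Optimality and extension to trace regression}\label{sec:opt}

\subsection{A matching lower bound}

The bound of~\cite{KLT} concerns uniform sampling and is proportional to
$\min(L,\sigma)^2$. When $\Pi$ is free, the classical testing arguments give the
factor $L^2+\sigma^2$.

\begin{proposition}\label{LOW}
There is a universal $c>0$ with the following property. Let $\max(m,p)\ge2$,
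$1\le k\le K$, $\varepsilon\le1/16$, and let the noise be $\mathcal N(0,\sigma^2)$,
independent of the design. For every estimator $\check M$, there are $\Pi$ and $M^0$ with
$\rank(M^0)\le k$ and $\|M^0\|_\infty\le L$ such that, with probability at least
$\varepsilon$,
\[
\nP{\check M-M^0}^2\ge c\min\Big\{L^2,\ (L^2+\sigma^2)\frac{(m+p)k+\log(2/\varepsilon)}n\Big\}.
\]
\end{proposition}

Clipping the entries of $\widehat M$ to $[-L,L]$ does not increase its error, and it
keeps the error below $4L^2$. By Theorem~\ref{MAIN}, the minimum above is therefore
the minimax rate, up to universal constants, for all these values of
$m,p,k,n,L,\sigma,\varepsilon$.

\subsection{Trace regression}

Now let $X$ be a random $m\times p$ matrix with an arbitrary law, and write
$M_X=\operatorname{Tr}(X^TM)$. The regression function need not be linear.

\begin{theorem}\label{TRACE}
Assume only that $\E(Y^2\mid X)\le B^2$ for a known $B$. There is a predictor $\hat f$
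such that, for every $\varepsilon\in(0,1)$, with probability at least $1-\varepsilon$,
\[
\E_{(X,Y)}\big(Y-\hat f(X)\big)^2\le\inf_{M\in\R^{m\times p}}\Big\{\E(Y-M_X)^2
+CB^2\,\frac{(m+p)\rank(M)+\log(2/\varepsilon)}n\Big\},
\]
where $C$ is a universal constant.
\end{theorem}

\begin{remark}
The case $p=1$ is linear regression in $\R^m$ with no assumption on the covariates.
Under the same condition on $Y$, Mourtada, Va\v skevi\v cius and
Zhivotovskiy~\cite{MVZ} obtained an excess risk of order
$B^2[m\log(n/m)+\log(1/\varepsilon)]/n$, with an estimator that depends on
$\varepsilon$. Theorem~\ref{TRACE} removes both the factor $\log(n/m)$ and this
dependence.
\end{remark}

\section{Conclusion}

Under an arbitrary sampling distribution, the minimax rate of matrix completion has no
logarithmic factor. It is attained adaptively, with leading constant $1$ and under
heavy-tailed noise. These results are statistical only: the constant in
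Theorem~\ref{MAIN} is very large, and we give no efficient algorithm for~\eqref{est}.
We also do not decide whether a fixed prior can reach the same rate at the usual
temperature $\lambda\asymp n$.

\newpage
\section*{Appendix: Proofs}

We begin with three general lemmas. All suprema over $\theta$ involve continuous
functions on a subset of $\R^d$, so they may be restricted to a countable dense set.
The letters $e_i,e_i'$ denote independent uniform signs, and $\mathcal K$ is the
Kullback--Leibler divergence.

\begin{lemma}\label{lem:dim}
Let $q:\R^d\to\R^N$ be a map whose coordinates are quadratic forms, let
$\Theta\subset\R^d$, and let $0<s<1$. Let $F$ be a random entire function from
$\mathbb C^N$ to a finite-dimensional complex Hilbert space. Suppose that
$\Phi:\Theta\to(0,\infty)$ is continuous and nonrandom, and that
\[
\E\|F(\zeta q(\theta))\|^2\le\Phi(\theta)\qquad\text{for all }\theta\in\Theta
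\text{ and all }\zeta\in\mathbb C\text{ with }|\zeta|=1/s .
\]
Then
\[
\E\sup_{\theta\in\Theta}\frac{\|F(q(\theta))\|^2}{\Phi(\theta)}\le(1-s)^{-d}.
\]
\end{lemma}

\begin{proof}
Write $F=\sum_{t\ge0}F_t$, with $F_t$ a homogeneous polynomial of degree $t$.
Parseval's identity on the circle $|\zeta|=1/s$ gives
\begin{equation}\label{pars}
\sum_{t\ge0}s^{-2t}\,\E\|F_t(q(\theta))\|^2\le\Phi(\theta).
\end{equation}
Now $F_t(q(\theta))$ is a linear combination, with random coefficients, of the monomials
of degree $2t$ in $\theta$. Hence the random vectors $F_t(q(\theta))$, $\theta\in\Theta$,
span a subspace of $L^2$ of dimension at most $\binom{d+2t-1}{2t}$. Let $(f_j)$ be an
orthonormal basis of this subspace, and put $S_t=\sum_j\|f_j\|^2$. Then
$\E S_t\le\binom{d+2t-1}{2t}$. Expanding in the basis and using Cauchy--Schwarz,
\[
\|F_t(q(\theta))\|^2\le S_t\;\E\|F_t(q(\theta))\|^2\quad\text{a.s.}
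\]
A second use of Cauchy--Schwarz, together with~\eqref{pars}, gives
$\|F(q(\theta))\|^2\le\Phi(\theta)\sum_ts^{2t}S_t$. Finally,
$\sum_ts^{2t}\E S_t\le\sum_{j\ge0}\binom{d+j-1}{j}s^j=(1-s)^{-d}$.
\end{proof}

\begin{lemma}\label{lem:con}
On a countable set $\Theta$, let $b\ge0$ be a bounded function, and let $c_1,\dots,c_n$ be
functions with $|c_i|\le1/2$. Let $W_1,\dots,W_n$ be independent processes on $\Theta$
such that $|W_i|\le1$, the process $-W_i$ has the same law as $W_i$, and
\[
4|c_i(\theta)-c_i(\theta')|\le\E|W_i(\theta)-W_i(\theta')|\qquad\text{for all }\theta,\theta' .
\]
Then
\[
\E\sup_\theta b(\theta)\prod_{i=1}^n\big(1+e_ic_i(\theta)\big)\le
\E\sup_\theta b(\theta)\prod_{i=1}^n\big(1+W_i(\theta)\big).
\]
\end{lemma}

\begin{proof}
All factors are nonnegative. We may therefore replace them one at a time, conditionally
on the others, and it is enough to treat $n=1$. Fix two points of $\Theta$. Write $b,c,W$
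for the values at the first point and $b',c',W'$ for the values at the second. It suffices
to show that
\[
\tfrac12\big[b(1+c)+b'(1-c')\big]\le\E\max\{b(1+W),\,b'(1+W')\}=\tfrac12(b+b'+I),
\]
where $I=\E|b-b'+bW-b'W'|$. By symmetry of the process,
$I=\E\max\{|b-b'|,|bW-b'W'|\}$. With $\underline b=\min(b,b')$, this gives
\[
\underline b\,\E|W-W'|\le\E|bW-b'W'|+|b-b'|\le2I .
\]
Therefore $bc-b'c'\le\underline b\,|c-c'|+\frac12|b-b'|\le\frac12I+\frac12I=I$.
\end{proof}

For $u=\tan\alpha$ and $u'=\tan\alpha'$, let $\ch(u,u')=|\sin(\alpha-\alpha')|$ be the
chordal distance, and put $\psi(u)=2u/(1+u^2)$. Since $\psi(u)=\sin2\alpha$ and
$\chi(u)=\sin^2\alpha$, we have $\ch(u,0)^2=\chi(u)$ and
\begin{equation}\label{chord}
(\psi(u)-\psi(u'))^2+4(\chi(u)-\chi(u'))^2=4\ch(u,u')^2 .
\end{equation}

\begin{lemma}\label{lem:dev}
Let $Z,Z_1,\dots,Z_n$ be i.i.d. For $j=1,2,3$, let $u_j(z,\theta)$ be a quadratic form in
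$\theta\in\R^d$, measurable in $z$. Let $h(z,\theta)$ be measurable in $z$, with
$h(z,0)=0$ and
\[
|h(z,\theta)-h(z,\theta')|\le D_z(\theta,\theta'):=\sum_{j=1}^3\ch\big(u_j(z,\theta),u_j(z,\theta')\big).
\]
Put $v=\sum_{j}\chi(u_j)$. Then, for every $\delta\in(0,1]$,
\[
\E\sup_{\theta}\exp\Big\{\frac{\delta}{128}\sum_{i=1}^n
\big[\E h(Z,\theta)-h(Z_i,\theta)-\delta\,\E v(Z,\theta)\big]\Big\}\le(32/\delta)^{2d}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=\delta/128$ and $g=h-\delta v/2$. By~\eqref{chord}, the increments of $v$ are
at most $D_z$, so those of $g$ are at most $2D_z$. Taking $\theta'=0$ gives $|g|\le6$ and
$g^2\le12v$. The bracket in the statement equals
\[
\E g(Z,\theta)-g(Z_i,\theta)-\tfrac\delta2\big(\E v(Z,\theta)+v(Z_i,\theta)\big).
\]
Introduce an independent copy $(Z_i')$ of the sample by Jensen's inequality, exchange
$Z_i$ and $Z_i'$ according to $e_i$, and separate the two samples by Cauchy--Schwarz. This
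bounds the expectation in the statement by
\begin{equation}\label{sym}
\E\sup_\theta\exp\Big\{\sum_i\big[2\gamma e_ig(Z_i,\theta)-\gamma\delta\,v(Z_i,\theta)\big]\Big\}.
\end{equation}
From now on we condition on the $Z_i$. For real $x$,
\[
\exp(e_ix)=\cosh(x)(1+e_i\tanh x)\le\exp(x^2/2)(1+e_i\tanh x).
\]
We apply this with $x=2\gamma g$, for which $x^2/2\le24\gamma^2v\le\kappa v$, where
$\kappa=\gamma\delta/2=\delta^2/256$. Thus~\eqref{sym} is at most
$\E\sup_\theta b(\theta)\prod_i(1+e_ic_i(\theta))$, with
\[
b(\theta)=\exp\Big\{-\kappa\sum_iv(Z_i,\theta)\Big\},\qquad
c_i(\theta)=\tanh\big(2\gamma g(Z_i,\theta)\big).
\]
We have $|c_i|\le12\gamma\le1/2$, and the increments of $c_i$ are at most $4\gamma D_{Z_i}$.

Let $J_1,\dots,J_n$ be independent and uniform on $\{1,2,3\}$. Put $\beta=\delta/2=64\gamma$ and
\[
q_i(\theta)=u_{J_i}(Z_i,\theta),\qquad
W_i(\theta)=\beta\big[e_i\psi(q_i(\theta))+e_i'\chi(q_i(\theta))\big].
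\]
Then $|W_i|\le1$. Since $\E|e_ix+e_i'x'|=\max(|x|,|x'|)$, identity~\eqref{chord} gives
\[
\E|W_i(\theta)-W_i(\theta')|\ge\frac{2\beta}{3\sqrt5}D_{Z_i}(\theta,\theta')\ge16\gamma D_{Z_i}(\theta,\theta').
\]
By Lemma~\ref{lem:con}, it remains to bound $\E\sup_\theta b(\theta)\prod_i(1+W_i(\theta))$.

Condition also on the $J_i$, and define, for $x\in\mathbb C^n$,
\[
A_i=\begin{pmatrix}1&\beta e_i\\ \beta e_i&1+\beta e_i'\end{pmatrix},\qquad
F(x)=\bigotimes_{i=1}^nA_i^{1/2}\begin{pmatrix}1\\x_i\end{pmatrix}.
\]
The $A_i$ are independent and positive definite, and their mean is the identity. Hence
$\E\|F(x)\|^2=\prod_i(1+|x_i|^2)$. Lemma~\ref{lem:dim} thus applies with
$s=(1+\kappa)^{-1/2}$ and
\[
\Phi=\prod_i\big(1+(1+\kappa)q_i^2\big)=\prod_i(1+q_i^2)\big(1+\kappa\chi(q_i)\big)
\le\frac1b\prod_i(1+q_i^2).
\]
On the other hand, $\|F(q)\|^2=\prod_i(1+q_i^2)(1+W_i)$. Therefore
$b\prod_i(1+W_i)\le\|F(q)\|^2/\Phi$, and the expected supremum is at most $(1-s)^{-d}$.
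We conclude with $1-s\ge\kappa/4=(\delta/32)^2$.
\end{proof}

The next two lemmas concern the estimator~\eqref{est}.

\begin{lemma}\label{lem:elem}
Let $s,t,y\in\R$. Let $Y$ be a random variable with $\E Y^2\le1$ and mean $\mu$. Then
\begin{enumerate}
\item[(a)] $(\varphi(t)-\mu)^2+2\omega(t)+1500\cdot\mathbf 1_{\{|t|>80\}}\le([t]-\mu)^2\le(t-\mu)^2$;
\item[(b)] $\chi(s-t)\le3(\varphi(s)-\varphi(t))^2+27(\omega(s)+\omega(t))$;
\item[(c)] $|w_y(s,t)|\le449$;
\item[(d)] $\E w_Y(s,t)\ge(\varphi(s)-\mu)^2-(\varphi(t)-\mu)^2+\omega(s)-\omega(t)-\chi(s-t)/80$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Note that $|\mu|\le1$, which gives the second inequality. The left-hand side is
unchanged when $t$ is replaced by $[t]$, so it is enough to bound it by $(t-\mu)^2$. This
is an equality for $|t|\le1$. By symmetry, assume $t>1$. Then
\[
(t-\mu)^2-(\varphi(t)-\mu)^2\ge(t-\varphi(t))(t+\varphi(t)-2).
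\]
The right-hand side equals $3\ell(t)^2/4$ if $\ell(t)\le2$, and
$\ell(t)^2-1\ge3\ell(t)^2/4$ otherwise. Moreover $2\omega(t)\le\ell(t)^2/2$ and
$1500\le79^2/4$.

(b) Since $|t-\varphi(t)|\le\frac32\ell(t)$, we have
\[
\sqrt{\chi(s-t)}\le\min(|s-t|,1)\le|\varphi(s)-\varphi(t)|+3\sqrt{\omega(s)}+3\sqrt{\omega(t)} .
\]
Squaring gives the claim.

(c), (d) Write $\chi=\chi(s-t)$, $\Delta=\varphi(s)-\varphi(t)$ and $x=\eta|y|\sqrt\chi$. We have
$\Delta^2\le\min\{(s-t)^2,4\}\le5\chi$ and $2x\le1+x^2$. Hence
\[
\frac{2|y\Delta|}{1+x^2}\le\frac{\sqrt5}{\eta},\qquad
\Big|2y\Delta-\frac{2y\Delta}{1+x^2}\Big|\le|y\Delta|\,x\le\sqrt5\,\eta y^2\chi .
\]
The first bound gives (c). The second gives (d), because $\sqrt5\,\eta\le1/80$.
\end{proof}

\begin{lemma}\label{lem:fix}
For any finite set $\mathcal D$ of matrices, the first equation in~\eqref{est} has a unique
solution $\hat\rho$, which depends continuously on the $Y_i$. For all $M\in\mathcal D$,
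\[
\int(r_{\hat\rho}+\pen)\,d\hat\rho\le r_{\hat\rho}(M)+\pen(M)+\frac{\log|\mathcal D|}{\lambda}.
\]
\end{lemma}

\begin{proof}
Existence follows from Brouwer's theorem on the simplex. If $\rho,\rho'$ are two solutions
and $\nu=\rho-\rho'$, the antisymmetry of $w_y$ gives
\[
\mathcal K(\rho,\rho')+\mathcal K(\rho',\rho)=-\lambda\int(r_\rho-r_{\rho'})\,d\nu
=-\frac\lambda n\sum_i\Big(\int\varphi(M_{X_i})\,\nu(dM)\Big)^2\le0 .
\]
So $\rho=\rho'$. Continuity follows from uniqueness and compactness of the simplex.
Finally, by the Gibbs variational principle (Lemma~1.1.3 in~\cite{Catoni}), $\hat\rho$ minimizes
$\rho\mapsto\int(r_{\hat\rho}+\pen)\,d\rho+\mathcal K(\rho,\mathrm{Unif}(\mathcal D))/\lambda$.
Compare it with the point mass at $M$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{MAIN}}]
By rescaling we assume $B=1$. Fix a nonrandom matrix $M^*$, of rank $k^*$. We first prove a
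deviation inequality around $M^*$ that is uniform over all pairs of matrices. We then
combine it with Lemma~\ref{lem:fix}.

\subsubsection*{Step 1: a uniform deviation inequality}
For matrices $M,M'$, define
\[
H_{M,M'}(x,y)=w_y(M_x,M^*_x)+\tfrac12\big(\varphi(M_x)-\varphi(M^*_x)\big)^2
-\tfrac12\big(\varphi(M_x)-\varphi(M'_x)\big)^2 .
\]
By Lemma~\ref{lem:elem}(c), $|H_{M,M'}|\le500$. Let $P$ and $P_n$ denote the population and
empirical means, and put $Q=\mathbb P(|M^*_X|>80)$. We claim that there is a universal
constant $a$ such that, with probability at least $1-\varepsilon$, for all $M,M'$,
\begin{multline}\label{unif}
(P-P_n)H_{M,M'}\le\frac{\E\chi(M_X-M^*_X)+\E\chi(M'_X-M^*_X)}{100}+1500\,Q\\
+\frac an\Big[(m+p)\big(\rank(M)+\rank(M')+k^*\big)+\log\frac2\varepsilon\Big].
\end{multline}
Split $H_{M,M'}=H^\circ+H^\bullet$, where $H^\circ=H_{M,M'}\mathbf 1_{\{|M^*_x|\le80\}}$.

The number of $i$ with $|M^*_{X_i}|>80$ is binomial, and its exponential has mean at most
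$\exp(2nQ)$. So, with probability at least $1-\varepsilon/2$, this number is at most
$2nQ+\log(2/\varepsilon)$. On this event, for all $M,M'$,
\begin{equation}\label{bad}
(P-P_n)H^\bullet\le1500\,Q+\frac{500}n\log\frac2\varepsilon .
\end{equation}

We turn to $H^\circ$. Fix $(x,y)$ such that $t=M^*_x$ satisfies $|t|\le80$, and put
\[
u_1=M_x-t,\qquad u_2=M'_x-t,\qquad u_3=\Lambda u_1,\qquad\Lambda=\sqrt{1+\eta^2y^2}.
\]
Call a function $G$ \emph{$A$-regular} if it is locally Lipschitz,
$|G'(u)|\le A/(1+u^2)$ almost everywhere, and $G(-\infty)=G(+\infty)$. In that case
$\alpha\mapsto G(\tan\alpha)$ is $A$-Lipschitz on $\R/\pi\mathbb Z$, and so
$|G(u)-G(u')|\le2A\ch(u,u')$.

The functions $\varphi(t+\cdot)$ and $\omega(t+\cdot)$ are $1$-Lipschitz, and each takes a
single value outside $[-83,83]$. They are therefore $(1+83^2)$-regular. Apart from the
fraction in $w_y$, the function $H^\circ$ is a fixed polynomial in the bounded quantities
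$\varphi(t+u_1)$, $\varphi(t+u_2)$, $\omega(t+u_1)$, $\varphi(t)$ and $\omega(t)$. To handle the
fraction, let $\Delta(u)=\varphi(t+u)-\varphi(t)$ and write
\[
\frac{y\,\Delta(u_1)}{1+\eta^2y^2\chi(u_1)}=\frac y{\Lambda^2}\,\Delta(u_1)
+\Big(1-\frac1{\Lambda^{2}}\Big)\frac y\Lambda\,G(u_3),\qquad
G(u)=\frac{\Lambda\,\Delta(u/\Lambda)}{1+u^2}.
\]
Both coefficients are at most $1/\eta$ in absolute value. The numerator of $G$ is
$1$-Lipschitz and vanishes at $0$, so $G$ is $3$-regular. Consequently, there is a universal
$C_0\ge1$ such that the increments of $H^\circ$, as a function of $(u_1,u_2)$, are at most
$C_0\sum_{j=1}^3\ch(u_j,u_j')$. Also, $H^\circ=0$ when $u_1=u_2=0$. Both facts are trivial
when $|t|>80$.

If $M$ and $M'$ have ranks $k$ and $k'$, then $M-M^*=UV^T$ and $M'-M^*=U'V'^T$, with factors
that have $k+k^*$ and $k'+k^*$ columns respectively. The $u_j$ are quadratic forms in
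$\theta=(U,V,U',V')$, whose dimension is $d=(m+p)(k+k'+2k^*)$. (If $d=0$, then $H^\circ=0$.)
Since $\chi(u_3)\le\Lambda^2\chi(u_1)$ and $\E(\Lambda^2\mid X)\le2$, we have
\[
\E\sum_{j=1}^3\chi(u_j)\le3\,\E\big[\chi(u_1)+\chi(u_2)\big].
\]
Apply Lemma~\ref{lem:dev} to $H^\circ/C_0$ with $\delta=1/(300C_0)$, and use Markov's
inequality. With probability at least $1-\varepsilon2^{-k-k'-3}$, for all $M,M'$ of ranks $k,k'$,
\[
(P-P_n)H^\circ\le\frac{\E[\chi(u_1)+\chi(u_2)]}{100}
+\frac{128C_0}{\delta n}\Big[2d\log\frac{32}\delta+\log\frac{2^{k+k'+3}}\varepsilon\Big].
\]
The failure probabilities, summed over $k,k'\ge0$, total at most $\varepsilon/2$. Together
with~\eqref{bad}, this proves~\eqref{unif}.

\subsubsection*{Step 2: the oracle inequality}
We work on the event~\eqref{unif}. Let $\rho$ be any finitely supported distribution,
possibly data-dependent, such that
\begin{equation}\label{equil}
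\int(r_\rho+\pen)\,d\rho\le r_\rho(M^*)+\pen(M^*)+\frac1n .
\end{equation}
Double integrals below are with respect to $\rho(dM)\rho(dM')$. By the antisymmetry of $w_y$,
inequality~\eqref{equil} can be rewritten as
\begin{equation}\label{emp}
\iint P_nH_{M,M'}+\int\pen\,d\rho\le\pen(M^*)+\frac1n .
\end{equation}
Put $M_\rho=\int\varphi(M)\,d\rho$, $\Omega^*=\E\omega(M^*_X)$, and
\[
S=\int\nP{\varphi(M)-\varphi(M^*)}^2d\rho,\quad
\Omega=\int\E\omega(M_X)\,d\rho,\quad
T=\int\E\chi(M_X-M^*_X)\,d\rho .
\]
The bias--variance decomposition gives
\[
\int\nP{\varphi(M)-M^0}^2d\rho-\frac12\iint\nP{\varphi(M)-\varphi(M')}^2=\nP{M_\rho-M^0}^2 .
\]
Hence Lemma~\ref{lem:elem}(d), applied conditionally on $X$, yields
\[
\iint PH_{M,M'}\ge\nP{M_\rho-M^0}^2-\nP{\varphi(M^*)-M^0}^2+\frac S2+\Omega-\Omega^*-\frac T{80}.
\]
In the other direction, integrate~\eqref{unif} and use~\eqref{emp}. The terms in $\rank(M)$
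and $\rank(M')$ add up to $\int\pen\,d\rho$, which cancels. We obtain
\[
\iint PH_{M,M'}\le\frac T{50}+1500\,Q+\frac{3a(m+p)k^*+a\log(2/\varepsilon)+1}n .
\]
By Lemma~\ref{lem:elem}(b),
\[
\frac T{80}+\frac T{50}\le\frac T{27}\le\frac S9+\Omega+\Omega^* .
\]
Combining the last three displays and then using Lemma~\ref{lem:elem}(a), we get
\begin{align}
\nP{M_\rho-M^0}^2&\le\nP{\varphi(M^*)-M^0}^2+2\Omega^*+1500\,Q
+\frac{3a(m+p)k^*+a\log(2/\varepsilon)+1}n\nonumber\\
&\le\E\big([M^*_X]-M^0_X\big)^2+\frac{3a(m+p)k^*+a\log(2/\varepsilon)+1}n.\label{final}
\end{align}

Now choose $M^*\in\mathcal D$ to minimize the right-hand side of~\eqref{final}. This choice
is not random. Since $\lambda\ge n\log|\mathcal D|$, Lemma~\ref{lem:fix} shows that $\hat\rho$
satisfies~\eqref{equil}. For an arbitrary matrix $M$, the set $\mathcal D$ contains a matrix
$\bar M$ with $\rank(\bar M)\le\rank(M)$ and $\|[\bar M]-[M]\|_\infty\le1/n$. It satisfies
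\[
\nP{[\bar M]-M^0}^2\le\nP{[M]-M^0}^2+\frac{202}n\le\nP{M-M^0}^2+\frac{202}n .
\]
The theorem follows with $C=3a+203/\log2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{GIBBS}}]
Let $M^*$ attain the infimum in the statement, and put $k^*=\rank(M^*)\vee1$. In this proof,
$\pen(k)=2(m+p)k/(\gamma n)$ and $x_\varepsilon=\log(2/\varepsilon)/(\gamma n)$.

\subsubsection*{Step 1: a uniform deviation inequality}
For a complex matrix $z$, let $G_i(z)=z_{X_i}^2-2z_{X_i}(Y_i-M^*_{X_i})$. For real $\Delta$, we
have $n^{-1}\sum_iG_i(\Delta)=r(M^*+\Delta)-r(M^*)$. Suppose that $\|\Delta\|_\infty\le3L$ and
$|\zeta|=2$. Then $T_i=\pm\operatorname{Re}G_i(\zeta\Delta)$ satisfies
$|T_i|\le|\Delta_{X_i}|(20L+4|\mathcal E_i|)$. Hence, for $j\ge2$,
\[
\E|T_i|^j\le\nP\Delta^2(3L)^{j-2}2^{j-1}\big[(20L)^j+4^j\sigma^2j!\,\xi^{j-2}\big]
\le\frac{j!}2\,\mathcal C^{j-1}\nP\Delta^2 .
\]
As $\mathcal C\gamma\le1/2$, the usual Bernstein argument gives
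\[
\log\E e^{\gamma(T_i-\E T_i)}\le\sum_{j\ge2}\frac{\gamma^j\,\E|T_i|^j}{j!}\le\mathcal C\gamma^2\nP\Delta^2 .
\]
Fix $k$ and a sign. We apply Lemma~\ref{lem:dim} with $s=1/2$ and
\[
F(z)=\exp\Big\{\pm\frac\gamma2\sum_i\big(G_i(z)-\E G_i(z)\big)\Big\},\qquad
\Phi=\exp\big\{n\mathcal C\gamma^2\nP\Delta^2\big\}.
\]
Here $q(\theta)=\Delta=UV^T$, the factors have $k+k^*$ columns, and
$\Theta=\{\|UV^T\|_\infty\le3L\}$. The resulting bound is $2^{(m+p)(k+k^*)}$. Use Markov's
inequality at level $\varepsilon2^{-k-1}$, and a union bound over $k$ and the sign. With
probability at least $1-\varepsilon$, for all $k\in\{1,\dots,K\}$ and all $M$ with
$\rank(M)\le k$ and $\|M\|_\infty\le2L$,
\begin{equation}\label{two}
\big|r(M)-r(M^*)-R(M)+R(M^*)\big|\le\frac\delta6\nP{M-M^*}^2+\pen(k)+\pen(k^*)+x_\varepsilon .
\end{equation}

\subsubsection*{Step 2: the oracle inequality}
We can write $M^*=U^*V^{*T}$ with $k^*$ columns, $\|U^*\|_\infty\le1$ and
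$\|V^*\|_\infty\le L$. This is clear if $M^*=0$. Otherwise, let $V^{*T}$ consist of the rows of
$M^*$ that carry a $k^*\times k^*$ minor of largest modulus. Cramer's rule then gives
$\|U^*\|_\infty\le1$.

Let $\rho^*$ be $\pi_0$ conditioned on the set where $k=k^*$,
$\|U-U^*\|_\infty\le1/(3Kn)$ and $\|V-V^*\|_\infty\le L/(3Kn)$. On this set
$\|M-M^*\|_\infty\le L/n$, so the constraint $\|M\|_\infty\le2L$ holds. Therefore
\[
\mathcal K(\rho^*,\pi_0)\le\log K+(m+p)k^*\log(6Kn)\le\lambda\pen(k^*).
\]
On the same set $R(M)-R(M^*)\le5L^2/n$, so~\eqref{two} gives
\[
r(M)-r(M^*)\le\frac{6L^2}n+2\pen(k^*)+x_\varepsilon\le3\pen(k^*)+x_\varepsilon .
\]
Since $\tau^k=e^{-\lambda\pen(k)}$, the posterior $\tilde\rho$ minimizes
$\int(r+\pen)\,d\rho+\mathcal K(\rho,\pi_0)/\lambda$. Comparing it with $\rho^*$, we find
\[
\int\big(r(M)-r(M^*)+\pen(k)\big)\,d\tilde\rho\le5\pen(k^*)+x_\varepsilon .
\]
Now integrate~\eqref{two} with respect to $\tilde\rho$, and use
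$\nP{M-M^*}^2\le2\nP{M-M^0}^2+2\nP{M^*-M^0}^2$. This yields
\[
\Big(1-\frac\delta3\Big)\int\nP{M-M^0}^2d\tilde\rho\le
\Big(1+\frac\delta3\Big)\nP{M^*-M^0}^2+6\pen(k^*)+2x_\varepsilon .
\]
We conclude by Jensen's inequality, since $(1+\delta/3)/(1-\delta/3)\le1+\delta$ and
$1/(1-\delta/3)\le3/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{LOW}}]
We use the methods of Assouad and Le Cam, see Chapter~2 of~\cite{Tsy}. Assume that $m\ge p$.
Choose $J+1\le mk$ entries in the first $k$ columns. Let $\Pi$ give mass $q/J$ to each of $J$
of them, and mass $1-q$ to the last one. Let $M^0$ equal $\pm L$ on the $J$ entries and $0$
elsewhere, so that $\rank(M^0)\le k$. Each sign that $\check M$ gets wrong contributes at least
$qL^2/J$ to the error.

The Hellinger affinity between $\mathcal N(L,\sigma^2)$ and $\mathcal N(-L,\sigma^2)$ is $1-h$, where
$h=1-e^{-L^2/(2\sigma^2)}\le2L^2/B^2$ (and $h=1$ if $\sigma=0$). Two sign vectors that differ in one
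place thus give samples with affinity $A=(1-qh/J)^n$. The two error probabilities of any test
between them add up to at least $A^2/2$.

First take $J=mk-1\ge(m+p)k/4$ and $q=\min\{1,JB^2/(8nL^2)\}$. Then $A\ge3/4$. For uniformly
random signs, the expected number of wrong signs is therefore at least $J/8$. As this number is at
most $J$, it is at least $J/16$ with probability at least $1/16$. So, for some sign vector, the
error is at least $qL^2/16$ with probability at least $1/16\ge\varepsilon$.

Next take $J=1$ and $q=\min\{1/2,\,B^2\log(1/(4\varepsilon))/(8nL^2)\}$. Then
$A^2\ge e^{-4nqh}\ge4\varepsilon$. So, for one of the two signs, the error is at least $qL^2$ with
probability at least $\varepsilon$.

Since $\log(1/(4\varepsilon))\ge\frac25\log(2/\varepsilon)$, the larger of these two bounds proves
the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{TRACE}}]
Let $B=1$. The derivation of~\eqref{final} from~\eqref{equil} uses only two facts: $M_x$ is linear
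in $M$, and $\E(Y^2\mid X)\le1$. It remains valid when $M^0_X$ is replaced by $\E(Y\mid X)$,
$\varphi(M)$ by the function $x\mapsto\varphi(M_x)$, and $\nP\cdot$ by the $L^2$ norm of the design.
It is therefore enough to find a finitely supported $\rho$ that satisfies~\eqref{equil} for
\emph{all} matrices $M^*$. Indeed, we may then take $\hat f(x)=\int\varphi(M_x)\,d\rho$, and
apply~\eqref{final} to a fixed $M^*$ that is within $1/n$ of the infimum.

For fixed $y$, the functions $w_y(s,t)$ and $(\varphi(s)-\varphi(t))^2$ extend continuously to
$[-\infty,\infty]^2$. To see this, note that $\chi(s-t)\to1$ when only one argument tends to
infinity, while $\varphi(s)=\varphi(t)=0$ when both are large. By uniform continuity, $\R^n$ can be
partitioned into finitely many cells such that, for every $\rho$, the value $r_\rho(M)$ varies by at
most $1/(4n)$ as long as $(M_{X_i})_{i\le n}$ stays in one cell. Let $\mathcal D$ contain one matrix
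of smallest rank for each cell that is reached. Lemma~\ref{lem:fix}, with
$\lambda>4n\log|\mathcal D|$, gives a distribution that satisfies~\eqref{equil} for all $M^*$, even
with $1/(2n)$ in place of $1/n$.

Finally, the choice can be made measurable. By uniform continuity, \eqref{equil} still holds for
all $M^*$ after a small perturbation that makes the weights of $\rho$ and the factors of its atoms
rational, without increasing their ranks. We take the first such distribution in a fixed
enumeration. This is measurable, because it suffices to check~\eqref{equil} for matrices $M^*$ with
rational factors.
\end{proof}

\end{document}
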